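\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref,lmodern}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bp}{\mathbf{p}}

\title{A short proof of the MDS conjecture in even characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For even $q$, a nontrivial linear maximum distance separable code over
$\F_q$ has length at most $q+1$, or at most $q+2$ if its dimension is
$3$ or $q-1$. We give a short, self-contained proof of this theorem of
Kumar and of Chen and Huang, using Lagrange interpolation and linear
algebra.
\end{abstract}

\section{Introduction}

Let $\cC$ be a linear $[n,k]$ code over the finite field $\F_q$, that
is, a subspace of $\F_q^n$ of dimension $k$. Its $n$ coordinates are
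linear forms on $\cC$, and the code is \emph{maximum distance
separable} (MDS) if any $k$ of these forms are linearly independent.
This happens exactly when the minimum distance reaches Singleton's
bound $n-k+1$~\cite{Singleton64}. An MDS code with $2\le k\le n-2$ is
said to be \emph{nontrivial}.

In geometric language, the coordinate forms of an MDS code make up an
\emph{arc} in $\operatorname{PG}(k-1,q)$, and the problem of finding
the largest arc goes back to Segre~\cite{Segre55}. Extended
Reed--Solomon codes have length $q+1$. For even $q$, hyperovals and
their duals give length $q+2$ in dimensions $3$ and $q-1$. The linear
MDS conjecture says that no nontrivial MDS code is longer than these
examples.

For even $q$, Casse~\cite{Casse69} settled dimensions four and five.
Bruen, Thas and Blokhuis~\cite{BTB88} attached an algebraic
hypersurface to the tangent hyperplanes of an arc, and Storme and
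Thas~\cite{ST93} reached dimensions of about $\sqrt q/2$. Over prime
fields the conjecture is a theorem of Ball~\cite{Ball12}. The
survey~\cite{BL19} describes this work. In 2026,
Kumar~\cite{Kumar26} and, independently, Chen and Huang~\cite{CH26}
obtained the complete answer for even $q$.

\begin{theorem}\label{thm:main}
If $q$ is a power of two, then the parameters of every nontrivial
linear $[n,k]$ MDS code over $\F_q$ satisfy
\[
 n\le
 \begin{cases}
 q+2,& k\in\{3,q-1\},\\
 q+1,& \text{otherwise}.
 \end{cases}
\]
\end{theorem}

Our purpose is to prove this theorem more simply. Put $m=q/2$. A binary
cubic can be written as $s^2u+t^2v$, where $s,t$ are the variables and
$u,v$ are linear. As a function on $\F_q^2$, its square root is
therefore the form $su^m+tv^m$. Given enough planes in general position
in $\operatorname{PG}(3,q)$, we interpolate these square roots along
all the lines in which two of the planes meet. For an MDS code with
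$4\le k\le n-k$ and $n-k\ge m$, this produces $k-3$ ternary forms of a
special shape with a common factor of degree $n-k$. An orthogonality
argument for binary forms shows that such a factor has degree at most
$q+1-k$.

The proof of Chen and Huang starts from the tangent hypersurface and
passes through local Reed--Solomon subcodes and a Frobenius derivation.
Like Kumar's, it ends with a colon ideal, an injectivity statement in
low degrees, and the unimodality of Gorenstein Hilbert functions in
codimension three~\cite{Stanley78,Zanello06}. In their work on arcs of
size $q+1$, Han and Duan~\cite[Section~3]{HD26} arrive at the same
colon ideal without the tangent hypersurface, by interpolating square
roots in two successive planar steps. They then count syzygies, prove
the low-degree injectivity and estimate the Hilbert function. Chen,
Huang, Wu and Zhang~\cite{CHWZ26} prove the conjecture in every
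characteristic. For even $q$ they use an exactness lemma for a
Koszul-type complex, a differentiation argument for even $k$, and
Pfaffians for odd $k$. The proof below consists of one interpolation,
one explicit identity and one dimension count. It needs no lemma of
tangents, Hilbert functions, complexes or Pfaffians, and it does not
distinguish the parity of $k$.

Several of its ideas come from this earlier work. The plan of passing
to a plane and studying multiples of a product of lines in
$(X^m,Y^m,Z^m)$ is that of~\cite{CH26,Kumar26}. The direct gluing of
square roots appears in~\cite[Lemma~3.5]{HD26}.
Proposition~\ref{prop:ternary} is a variant
of~\cite[Lemma~3.7]{HD26} and of a relation in the proof
of~\cite[Proposition~4.6]{CH26}. The relations~\eqref{eq:three} have
the same shape as the characteristic-two case
of~\cite[Proposition~4.1]{CHWZ26}. Our contributions are the use of
cubic forms in four variables, which yields all these relations at
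once, and Lemma~\ref{lem:factor}, which replaces the analysis of the
colon ideal. We know Kumar's report only through the accounts
in~\cite{CH26,CHWZ26,HD26}. Han and Duan also mention a proof by Chen,
Huang and Zhang in a second version of~\cite{CH26}. We have not seen
that version, and the comparison above does not cover it.

Section~2 fixes notation and recalls the elementary properties of MDS
codes. In Section~3 we interpolate square roots of cubics and construct
the ternary forms. In Section~4 we bound their common factor and deduce
Theorem~\ref{thm:main}.

\section{Preliminaries}

A \emph{form} is a homogeneous polynomial over $\F_q$, possibly zero,
and divisibility always refers to polynomials. A family of linear forms
on a space of dimension $r$ is in \emph{general position} if any $r$ of
its members are linearly independent. The following facts are standard;
see~\cite[Chapter~11]{MS77}.

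\begin{lemma}\label{lem:basic}
Let $\cC$ be a nontrivial linear $[n,k]$ MDS code over $\F_q$.
\begin{enumerate}
\item[(i)] The dual code is MDS, and so is any code obtained from $\cC$
by deleting at most $n-k$ coordinates.
\item[(ii)] The common kernel of $s<k$ coordinate forms has dimension
$k-s$, and the other coordinate forms are in general position on it.
\item[(iii)] We have $n\le q+k-1$ and $k\le q-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero dual word with $n-k$ zeros would be a linear relation among
$k$ coordinate forms, so the dual is MDS. The rest of (i), and (ii),
are immediate from the definition. Taking $s=k-2$ in (ii) gives $n-k+2$
pairwise nonproportional binary linear forms, so $n-k+2\le q+1$. For
the dual code this inequality reads $k+2\le q+1$.
\end{proof}

Until the final proof of Theorem~\ref{thm:main}, we assume that
$q=2m\ge4$ is a power of two. Thus $m$ is even, and
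$\lambda\mapsto\sqrt\lambda=\lambda^m$ is an automorphism of $\F_q$.

\section{Square roots of cubic forms}

Let $L_1,\ldots,L_r$ be linear forms in general position on $\F_q^4$,
where $r\ge m+4$. For each triple $S\subset\{1,\ldots,r\}$, fix a
nonzero vector $\bp_S\in\F_q^4$ at which the three forms indexed by $S$
vanish. Then $L_i(\bp_S)\ne0$ for $i\notin S$. We apply the Lagrange
formula of Chung and Yao~\cite{CY77} at these points and extend its
validity line by line. Planar versions of this step
are~\cite[Lemma~4.5]{CH26} and~\cite[Lemma~3.4]{HD26}.

\begin{lemma}\label{lem:root}
For each cubic form $g$ on $\F_q^4$ there is a unique form $\sigma(g)$
of degree $m+1$ whose value at $\bp_S$ is $\sqrt{g(\bp_S)}$ for every
triple $S$. Moreover:
\begin{enumerate}
\item[(i)] $\sigma(g+\lambda g')=\sigma(g)+\sqrt\lambda\,\sigma(g')$
for cubic forms $g,g'$ and $\lambda\in\F_q$;
\item[(ii)] $\sigma(u^2v)=uv^m$ for linear forms $u,v$;
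\item[(iii)] if $L_i$ divides $g$, then $L_i$ divides $\sigma(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a set $E$ of $m+4$ indices. For a triple $S\subset E$, the
product $\Pi_S=\prod_{i\in E\setminus S}L_i$ is nonzero at $\bp_S$ and
vanishes at $\bp_{S'}$ for every other triple $S'\subset E$. These
$\binom{m+4}{3}$ products are therefore independent, and so they are a
basis of the forms of degree $m+1$ in four variables. Hence
\begin{equation}\label{eq:lagrange}
 F=\sum_{S\subset E,\ |S|=3}
 \frac{\sqrt{g(\bp_S)}}{\Pi_S(\bp_S)}\,\Pi_S
\end{equation}
is the only form of degree $m+1$ with the required values for all
$S\subset E$.

We show that $F(\bp_S)=\sqrt{g(\bp_S)}$ for every triple $S$, by
induction on $|S\setminus E|$. Let $S=\{i,j,l\}$ with $l\notin E$, and
let $s,t$ be coordinates on the two-dimensional space
$U=\ker L_i\cap\ker L_j$. Write $g|_U=s^2u+t^2v$ with $u,v$ linear. The
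binary form $su^m+tv^m$ has degree $m+1$ and takes the value
$\sqrt{g(\bp)}$ at every $\bp\in U$. By induction it agrees with $F$ at
the vectors $\bp_{\{i,j,e\}}$ with $e\in E\setminus\{i,j\}$. These
vectors are pairwise nonproportional, and there are at least $m+2$ of
them. Thus $F|_U=su^m+tv^m$, which gives the required value at
$\bp_S\in U$.

So $\sigma(g)$ exists, is unique, and is given by~\eqref{eq:lagrange}
for every choice of $E$. Uniqueness implies (i) and (ii). For (iii),
choose $E$ to contain $i$. The terms of~\eqref{eq:lagrange} with
$i\in S$ are then zero, and all other terms have the factor $L_i$.
\end{proof}

We now take four of the linear forms as coordinates and apply $\sigma$
to their products.

\begin{proposition}\label{prop:ternary}
Let $N\ge m$, and suppose that the $N+4$ linear forms
\[
 X,\quad Y,\quad Z,\quad W,\qquad
 a_iX+b_iY+c_iZ+d_iW\quad(1\le i\le N)
\]
are in general position on $\F_q^4$. Then there are forms $A,B,C$ of
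degree $m-2$ in $X,Y,Z$ such that, for every $i$,
\begin{enumerate}
\item[(a)] $a_iX+b_iY+c_iZ$ divides $X^{m-1}A+Y^{m-1}B+Z^{m-1}C$;
\item[(b)] $a_ib_i\,C(b_i,a_i,0)=\sqrt{d_i}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:root} to the given forms. By part (iii), there are
forms $A,B,C,D$ of degree $m-2$ in $X,Y,Z,W$ with
\begin{align*}
 \sigma(YZW)&=YZW\cdot A,& \sigma(XZW)&=XZW\cdot B,\\
 \sigma(XYW)&=XYW\cdot C,& \sigma(XYZ)&=XYZ\cdot D.
\end{align*}
We show that the restrictions of $A,B,C$ to $W=0$ satisfy (a) and (b).

Let $L=aX+bY+cZ+dW$ be one of the last $N$ forms. General position
gives $abcd\ne0$. Expanding $L$ and using parts (i) and (ii) of the
lemma, we find
\begin{equation}\label{eq:three}
\begin{aligned}
 \sigma(YZL)/(YZ)&=\sqrt a\,XD+\sqrt b\,Z^{m-1}
                   +\sqrt c\,Y^{m-1}+\sqrt d\,WA,\\
 \sigma(XZL)/(XZ)&=\sqrt a\,Z^{m-1}+\sqrt b\,YD
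                   +\sqrt c\,X^{m-1}+\sqrt d\,WB,\\
 \sigma(XYL)/(XY)&=\sqrt a\,Y^{m-1}+\sqrt b\,X^{m-1}
                   +\sqrt c\,ZD+\sqrt d\,WC.
\end{aligned}
\end{equation}
By part (iii), $L$ divides these three polynomials. Multiply them by
$X^{m-1}$, $Y^{m-1}$ and $Z^{m-1}$ respectively, and add. The six terms
not involving $A,B,C,D$ cancel in pairs. Since
$L^m=\sqrt a\,X^m+\sqrt b\,Y^m+\sqrt c\,Z^m+\sqrt d\,W^m$, the sum is
\[
 L^mD+\sqrt d\,W\bigl(X^{m-1}A+Y^{m-1}B+Z^{m-1}C+W^{m-1}D\bigr).
\]
Hence $L$ divides the form in parentheses, and setting $W=0$ gives (a).

For (b), write the last polynomial in~\eqref{eq:three} as $LR$. Take
its partial derivatives with respect to $X$ and $W$ at the point
$\bp=(b,a,0,0)$, where $L$ vanishes. As $m-1$ is odd, we get
\[
 aR(\bp)=\sqrt b\,b^{m-2}=b^{q-2}=b^{-1},
 \qquad
 dR(\bp)=\sqrt d\,C(\bp).
\]
Eliminating $R(\bp)$ gives $ab\,C(\bp)=\sqrt d$.
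\end{proof}

\section{Common factors and proof of the main theorem}

The next lemma bounds the degree of a factor shared by several forms of
the kind just constructed. Its proof uses a binary version of the
coefficient pairing in~\cite[Proposition~5.2]{CH26}, and the idea of
restricting to a line is borrowed from Zanello's proof of
unimodality~\cite{Zanello06}. For a ternary form $G$, write
$\overline G=G(X,Y,0)$.

\begin{lemma}\label{lem:factor}
Let $h\ge1$, and let
\[
 P_j=X^{m-1}A_j+Y^{m-1}B_j+Z^{m-1}C_j\qquad(1\le j\le h),
\]
where $A_j,B_j,C_j$ are forms of degree $m-2$ in $X,Y,Z$. If
$\overline C_1,\ldots,\overline C_h$ are linearly independent, then
every common factor of $P_1,\ldots,P_h$ has degree at most $q-2-h$.
\end{lemma}

\begin{proof}
Let $V$ be the space of forms of degree $m-2$ in $X,Y$, so that
$\dim V=m-1$. For $f,g\in V$, let $\langle f,g\rangle$ be the
coefficient of $X^{m-2}Y^{m-2}$ in $fg$. This pairing is nondegenerate,
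because its matrix in the monomial basis is a permutation matrix.

Each $P_j$ is nonzero, since its coefficient of $Z^{m-1}$ is
$\overline C_j$. Let $J$ be the greatest common divisor of the $P_j$,
and write $\deg J=m-1+e$. We must prove that $h+e\le m-1$. As
$h\le\dim V$, we may assume that $e\ge0$.

Write $P_j=JT_j$, where $T_j$ is a form of degree $m-2-e$. An
invertible linear change of the family $(A_j,B_j,C_j)_{j}$ affects
neither the hypothesis nor $J$. By Gaussian elimination we may
therefore assume that $\overline T_1,\ldots,\overline T_r$ are nonzero
with strictly increasing degrees in $X$, and that $\overline T_j=0$ for
$j>r$. Here $r\ge1$, because the $T_j$ have no common factor and so are
not all divisible by $Z$.

Let $i\le r<j$. The identity $T_iP_j=T_jP_i$ shows that
\[
 Z^{m-1}(T_iC_j-T_jC_i)\in(X^{m-1},Y^{m-1}).
\]
Thus every monomial of $T_iC_j-T_jC_i$ is divisible by $X^{m-1}$ or by
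$Y^{m-1}$. Setting $Z=0$, we see that the same holds for
$\overline T_i\overline C_j$. It follows that the $r+e$ elements
\[
 Y^e\overline T_1,\ \ldots,\ Y^e\overline T_r,\qquad
 XY^{e-1}\overline T_r,\ \ldots,\ X^e\overline T_r
\]
of $V$ are orthogonal to the $h-r$ independent elements
$\overline C_{r+1},\ldots,\overline C_h$. They are themselves
independent, since their degrees in $X$ are distinct. Hence
$(r+e)+(h-r)\le m-1$.
\end{proof}

Together, Proposition~\ref{prop:ternary} and Lemma~\ref{lem:factor}
exclude length $q+2$.

\begin{proposition}\label{prop:exclude}
A linear MDS code over $\F_q$ of dimension $k$, where $4\le k\le q-2$,
has length at most $q+1$.
\end{proposition}

\begin{proof}
Otherwise, deleting coordinates gives a $[q+2,k]$ MDS code. Put
$N=q+2-k$, so that also $4\le N\le q-2$. Passing to the dual if
necessary, we may assume that $k\le m+1\le N$. Let $h=k-3\ge1$. The
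first $k$ coordinate forms are a basis of the linear forms on the code,
and we call them $X,Y,Z,W_1,\ldots,W_h$. Write the other coordinate
forms as
\[
 \ell_i+\sum_{j=1}^h d_{ij}W_j,\qquad
 \ell_i=a_iX+b_iY+c_iZ\qquad(1\le i\le N).
\]

Fix $j$, and restrict to the subspace on which $W_l=0$ for all
$l\ne j$. By Lemma~\ref{lem:basic}(ii), the forms $X,Y,Z,W_j$ and
$\ell_i+d_{ij}W_j$ are in general position there.
Proposition~\ref{prop:ternary} provides ternary forms $A_j,B_j,C_j$ of
degree $m-2$ such that, for every $i$,
\[
 \ell_i\ \text{ divides }\ P_j=X^{m-1}A_j+Y^{m-1}B_j+Z^{m-1}C_j,
 \qquad
 a_ib_i\,\overline C_j(b_i,a_i)=\sqrt{d_{ij}}.
\]
The $\ell_i$ are pairwise nonproportional, again by
Lemma~\ref{lem:basic}(ii). So $\ell_1\cdots\ell_N$ is a common factor
of $P_1,\ldots,P_h$.

Suppose that $\sum_j\lambda_j\overline C_j=0$ with $\lambda_j\in\F_q$.
Evaluating at $(b_i,a_i)$ and squaring gives
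$\sum_j d_{ij}\lambda_j^2=0$ for every $i$. The codeword with
$X=Y=Z=0$ and $W_j=\lambda_j^2$ therefore vanishes in its last $N\ge k$
coordinates, and so it is zero. Thus
$\overline C_1,\ldots,\overline C_h$ are independent.
Lemma~\ref{lem:factor} now gives $N\le q-2-h=q+1-k$, contrary to the
definition of $N$.
\end{proof}

The remaining dimensions are handled by the usual duality argument.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:basic}(iii) gives $2\le k\le q-1$, so $q\ge4$. It also
gives the stated bounds for $k=2$ and $k=3$.
Proposition~\ref{prop:exclude} covers $4\le k\le q-2$. This leaves
$k=q-1$ with $q\ge8$. If $n\ge q+3$, then deleting coordinates yields a
$[q+3,q-1]$ MDS code. Its dual is a $[q+3,4]$ MDS code, which
contradicts Proposition~\ref{prop:exclude}. Hence $n\le q+2$.
\end{proof}

\end{document}
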